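\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Miller's divisibility conjectures]{A short proof of Miller's divisibility conjectures for the character table of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that any fixed prime $p$ divides almost all entries of the character table of $S_n$, a theorem due to Peluse for $p\leq 13$ and to Peluse and Soundararajan in general. The proof does not use Young diagrams or the Murnaghan--Nakayama rule, and it improves the bound on the density of exceptional entries from a negative power of $n$ to $\exp(-n^{1/(2p)-o(1)})$. One further identity extends the result to prime powers.
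\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Numerical evidence led Miller~\cite{Miller2019} to conjecture that almost all entries of the character table of $S_n$ are even when $n$ is large and, more generally, that almost all are multiples of any fixed prime $p$. Results for special columns were obtained by McKay~\cite{McKay1972}, Gluck~\cite{Gluck2019}, and Morotti~\cite{Morotti2020}. Peluse~\cite{Peluse2020} settled the parity conjecture, and showed for each $p\leq 13$ that the entries not divisible by $p$ have density $O_p(n^{-\delta_p})$ for some $\delta_p>0$. Peluse and Soundararajan~\cite{PS2022} then found a simpler argument, which gives the bound $O(n^{-1/(12p)})$ for all primes $p\leq \log n/(\log\log n)^2$. Their method was later extended to prime powers~\cite{PS2025} and to wreath products~\cite{DGMRV2023,BM2026}.

The purpose of this paper is to give a shorter and more elementary proof, which also yields a stronger estimate.

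\begin{theorem}\label{thm1.1}
Let $p$ be a prime and $n\geq 2$, and set
\[
L:=\frac{n^{1/(2p)}}{p(\log n)^3}.
\]
In the character table of $S_n$, the entries not divisible by $p$ have density $O(n^2e^{-L/2})$. The implied constant is absolute.
\end{theorem}

This bound is $O_A(n^{-A})$ for every $A>0$, uniformly for $p\leq \log n/(10\log\log n)$. It therefore contains both theorems of~\cite{Peluse2020}, with any choice of $\delta_p$, as well as the main theorem of~\cite{PS2022}.

We keep the strategy of~\cite{Morotti2020,Peluse2020,PS2022}: merging suitable cycles does not change a column modulo $p$, and a column with long cycles consists mostly of zeros. Carrying it out takes two estimates, and we prove each in a different way from those papers.

The first is a bound for the number of nonzero entries in a column with long cycles. The earlier proofs obtain it from the Murnaghan--Nakayama rule and Morotti's count of $t$-cores, which rests on the theory of cores and quotients. We read it off from the orthogonality relations. This treats any number of long cycles at once, which is the source of the stronger bound.

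The second shows that merging usually does produce long cycles. In~\cite{Peluse2020} this takes Mellin transforms, the saddle-point method, and Mahler's asymptotic for partitions into powers of $p$. In~\cite{PS2022} it takes a lower bound for the number of such partitions and an upper bound for their generating function, both precise enough that the leading terms cancel. We never count these partitions. The estimate reduces instead to summing the Taylor series of the exponential function, in~\eqref{eq3.3}.

As a by-product, we recover the main theorem of~\cite{PS2025}, where the bound obtained is $O(\exp(-(\log\log n)^2))$ for $p^r\leq 10^{-3}\log n/(\log\log n)^2$.

\begin{theorem}\label{thm1.2}
Let $p$, $n$, and $L$ be as in Theorem~\ref{thm1.1}, and let $r$ be a positive integer. The entries not divisible by $p^r$ have density $O(rn^2e^{-L/(2r)})$, with an absolute implied constant.
\end{theorem}

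Section~\ref{sec2} contains three short lemmas, and Section~\ref{sec3} completes the proof of Theorem~\ref{thm1.1}. Section~\ref{sec4} is a supplement giving the extra step needed for Theorem~\ref{thm1.2}.

\section{Preliminaries and setup}\label{sec2}

Throughout, $\chi$ denotes an irreducible character of $S_n$, and $\chi(\mu)$ is its value on permutations of cycle type $\mu$. We write $a_m(\mu)$ for the number of parts of $\mu$ equal to $m$, and $\mu\cup\nu$ for the partition formed by the parts of $\mu$ and $\nu$ together. The average over the $p(n)$ partitions of $n$ is denoted by $\E_{\mu\vdash n}$. From now on, all implied constants are absolute.

Besides the basic character theory of finite groups, we use the fact that the characters of symmetric groups are integer-valued~\cite[\S 13.1]{Serre1977}. The conjugacy class of type $\mu$ has $n!/z_\mu$ elements, and column orthogonality reads
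\begin{equation}\label{eq2.1}
\sum_{\chi}\chi(\mu)^2=z_\mu,\qquad\text{where } z_\mu:=\prod_{m\geq 1}m^{a_m(\mu)}a_m(\mu)!.
\end{equation}
The only result we quote about partitions is the lower bound
\begin{equation}\label{eq2.2}
p(n)\gg \frac{1}{n}e^{\pi\sqrt{2n/3}},
\end{equation}
which follows from the Hardy--Ramanujan formula~\cite{HR1918}.

The first lemma is a classical congruence (compare~\cite[Proposition~1]{Miller2019}). As in~\cite{Peluse2020}, for $k$ coprime to $p$ we let $M_\mu^{(k)}$ be the sum of the parts of $\mu$ that lie in $\{k,kp,kp^2,\dots\}$.

\begin{lemma}\label{lem2.1}
If $\mu,\nu\vdash n$ satisfy $M_\mu^{(k)}=M_\nu^{(k)}$ for all $k$ coprime to $p$, then $\chi(\mu)\equiv\chi(\nu)\pmod p$ for every $\chi$.
\end{lemma}

\begin{proof}
For $g\in S_n$, the value $\chi(g)$ is a sum of roots of unity whose $p$th powers sum to $\chi(g^p)$. The rational number $(\chi(g)^p-\chi(g^p))/p$ is thus an algebraic integer, and hence an integer. Fermat's little theorem now gives $\chi(g)\equiv\chi(g^p)\equiv\dots\equiv\chi(g^{p^n})\pmod p$. If $g$ has type $\mu$, then $g^{p^n}$ consists of $M_\mu^{(k)}/k$ cycles of length $k$ for each $k$ coprime to $p$. So $\mu$ and $\nu$ lead to the same conjugacy class.
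\end{proof}

The second lemma lets us treat the multiplicities $a_m(\mu)$ as independent. It is a crude form of Fristedt's conditioning device~\cite{Fristedt1993}, and the same idea appears in terms of generating functions in~\cite[\S 5]{PS2022}. Set
\[
x:=\frac{\sqrt{6n}}{\pi},
\]
let $X_1,X_2,\dots$ be independent exponential random variables of mean $1$, and define a random partition $\Lambda$, of unrestricted size, by
\[
a_m(\Lambda):=\left\lfloor\frac{xX_m}{m}\right\rfloor .
\]
These multiplicities are independent and geometric: for integers $a\geq 0$,
\[
\Prob(a_m(\Lambda)=a)=e^{-am/x}(1-e^{-m/x}),\qquad\text{and so}\qquad \E\,a_m(\Lambda)=\frac{1}{e^{m/x}-1}.
\]
The means have a finite sum, so $\Lambda$ almost surely has finitely many parts.

\begin{lemma}\label{lem2.2}
Every nonnegative function $F$ on partitions satisfies $\E_{\mu\vdash n}F(\mu)\ll n\,\E F(\Lambda)$.
\end{lemma}

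\begin{proof}
Expanding the logarithms gives
\[
-\sum_{m\geq 1}\log(1-e^{-m/x})=\sum_{j\geq 1}\frac{1}{j(e^{j/x}-1)}\leq\sum_{j\geq 1}\frac{x}{j^2}=\frac{\pi^2x}{6}=\frac{n}{x}.
\]
Hence, for each $\mu\vdash n$, we have by~\eqref{eq2.2} that
\[
\Prob(\Lambda=\mu)=e^{-n/x}\prod_{m\geq 1}(1-e^{-m/x})\geq e^{-2n/x}=e^{-\pi\sqrt{2n/3}}\gg\frac{1}{n\,p(n)}.
\]
Multiply by $F(\mu)$ and sum over $\mu\vdash n$.
\end{proof}

The third lemma supplies the zeros. By~\eqref{eq2.1} and integrality, the column of $\mu$ has at most $z_\mu$ nonzero entries, an observation used by Miller in~\cite{Miller2014}. We apply the same reasoning with only some of the cycles prescribed. A finite set $T$ of positive integers will also be viewed as a partition into distinct parts. Let $\cN(T)$ be the set of $\chi$ such that $\chi(\nu)\neq 0$ for at least one $\nu\vdash n$ having every element of $T$ as a part.

\begin{lemma}\label{lem2.3}
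For every finite set $T$ of positive integers,
\[
\frac{|\cN(T)|}{p(n)}\ll n\prod_{t\in T}\frac{t}{e^{t/x}-1}.
\]
\end{lemma}

\begin{proof}
Let $s$ be the sum of the elements of $T$. We may assume that $s\leq n$, since otherwise $\cN(T)$ is empty. The restriction of $\chi$ to $S_s\times S_{n-s}$ is a sum of products $\alpha\otimes\beta$ of irreducible characters, and each $\alpha(T)$ is an integer. Thus $\rho\mapsto\chi(T\cup\rho)$ is an integer combination of irreducible characters of $S_{n-s}$. If $\chi\in\cN(T)$, this combination is nonzero, so its squared norm is at least $1$. Summing the squared norms over all $\chi$ and using~\eqref{eq2.1}, we obtain
\[
|\cN(T)|\leq\sum_\chi\sum_{\rho\vdash n-s}\frac{\chi(T\cup\rho)^2}{z_\rho}
=\sum_{\rho\vdash n-s}\frac{z_{T\cup\rho}}{z_\rho}
=\sum_{\rho\vdash n-s}\prod_{t\in T}t\,a_t(T\cup\rho)
=\sum_{\nu\vdash n}\prod_{t\in T}t\,a_t(\nu).
\]
Now apply Lemma~\ref{lem2.2} and the independence of the $a_t(\Lambda)$.
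\end{proof}

The factor $t/(e^{t/x}-1)$ falls below $1/2$ when $t$ is slightly larger than $x\log x$. Each distinct part of that size therefore halves our bound for the number of nonzero entries in a column. In the next section we use Lemma~\ref{lem2.1} to create many such parts.

\section{Proof of Theorem~\ref{thm1.1}}\label{sec3}

For bounded $n$, the quantity $L$ is bounded uniformly in $p$, so we may assume that $n$ exceeds a large absolute constant. Define $y$ by $e^y=\sqrt{n}(\log n)^2$, and let $q$ be the power of $p$ with $y\leq q<py$. Let $I$ be the set of integers $u$ with
\[
(y-3)x<qu\leq(y-2)x,
\]
and for $u\in I$ let $D(u)$ be the set of integers among $u,u/p,u/p^2,\dots$. These choices have three immediate consequences.
\begin{enumerate}[(a)]
\item The sets $D(u)$ are pairwise disjoint, because the ratio of any two elements of $I$ is less than $2$.
\item The elements of $D(u)$ sum to less than $2u$, and $u\leq x$ because $q\geq y$.
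\item If $t=qu$ with $u\in I$, then $t/(e^{t/x}-1)\leq 1/2$, because $xy/(e^{y-3}-1)\ll 1/\log n$.
\end{enumerate}
We will merge parts lying in $D(u)$ into one part of size $qu$. The $u$ for which $\mu$ has enough such parts form the set
\[
U(\mu):=\Big\{u\in I:\sum_{m\in D(u)}m\,a_m(\mu)\geq qu\Big\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
First fix $\mu\vdash n$. Let $u\in U(\mu)$, and let $k$ be the least element of $D(u)$. The parts of $\mu$ lying in $D(u)$ sum to $qu+bk$ for some integer $b\geq 0$. Replace them by one part $qu$ and $b$ parts $k$. By~(a), we can do this for all $u\in U(\mu)$ simultaneously. The resulting partition $\nu$ has every element of $T=\{qu:u\in U(\mu)\}$ as a part, and $\chi(\mu)\equiv\chi(\nu)\pmod p$ by Lemma~\ref{lem2.1}. So $p\mid\chi(\mu)$ unless $\chi\in\cN(T)$. By Lemma~\ref{lem2.3} and~(c), the entries not divisible by $p$ thus have density $O(n2^{-|U(\mu)|})$ in the column of $\mu$. By Lemma~\ref{lem2.2}, their density in the whole table is
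\begin{equation}\label{eq3.1}
\ll n\,\E_{\mu\vdash n}2^{-|U(\mu)|}\ll n^2\,\E\,2^{-|U(\Lambda)|}.
\end{equation}

Next, for $u\in I$, let $A_u$ be the event that $\sum_{m\in D(u)}X_m\geq y$. When $A_u$ occurs, (b) gives
\[
\sum_{m\in D(u)}m\,a_m(\Lambda)\geq\sum_{m\in D(u)}(xX_m-m)\geq (y-2)x\geq qu,
\]
so that $u\in U(\Lambda)$. The events $A_u$ are independent by~(a), and hence
\begin{equation}\label{eq3.2}
\E\,2^{-|U(\Lambda)|}\leq\prod_{u\in I}\Big(1-\frac12\Prob(A_u)\Big)\leq\exp\Big(-\frac12\sum_{u\in I}\Prob(A_u)\Big).
\end{equation}

Finally, a sum of $d$ independent exponential variables of mean $1$ has density $w^{d-1}e^{-w}/(d-1)!$ on $w>0$, so it is at least $y$ with probability $e^{-y}\sum_{0\leq j<d}y^j/j!$. For $d=|D(u)|$, the condition $j<d$ says exactly that $p^j\mid u$. As $I$ consists of the integers in an interval of length $x/q$, we get
\begin{equation}\label{eq3.3}
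\begin{split}
\sum_{u\in I}\Prob(A_u)&=e^{-y}\sum_{j\geq 0}\frac{y^j}{j!}\,\#\{u\in I:p^j\mid u\}\\
&\geq e^{-y}\sum_{j\geq 0}\frac{y^j}{j!}\Big(\frac{x}{qp^j}-1\Big)=\frac{x}{q}e^{-y}e^{y/p}-1\geq L-1.
\end{split}
\end{equation}
The last step uses $e^{y/p}\geq n^{1/(2p)}$ and $x/q\geq x/(py)\geq\sqrt{n}/(p\log n)$, which holds for large $n$ because $y\sim\frac12\log n$ and $\sqrt6/\pi>\frac12$. The theorem follows from~\eqref{eq3.1}, \eqref{eq3.2}, and~\eqref{eq3.3}.
\end{proof}

\section{Proof of Theorem~\ref{thm1.2}}\label{sec4}

We again assume that $n$ is large, and keep the notation of Section~\ref{sec3}. The one new point is that $r$ mergers of disjoint sets of cycles give a congruence modulo $p^r$.

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
Fix $\mu\vdash n$. For $u\in U(\mu)$, list the parts of $\mu$ lying in $D(u)$ in nonincreasing order. Each term divides $qu$ and all earlier terms, so the partial sums cannot skip over $qu$. Select the initial segment whose sum is exactly $qu$.

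Split $U(\mu)$ into sets $U_1,\dots,U_r$, each of size at least $\lfloor|U(\mu)|/r\rfloor$. Let $T_i=\{qu:u\in U_i\}$, and let $\sigma_i$ consist of all the parts selected for the $u\in U_i$. Then $\sigma_i$ and $T_i$ are partitions of the same integer $s_i$, and they satisfy the hypothesis of Lemma~\ref{lem2.1}. Write $\mu=\sigma_1\cup\dots\cup\sigma_r\cup\rho$, and for $J\subseteq\{1,\dots,r\}$ let $\mu_J$ be obtained from $\mu$ by replacing $\sigma_i$ with $T_i$ for each $i\in J$.

The restriction of $\chi$ to $S_{s_1}\times\dots\times S_{s_r}\times S_{n-s_1-\dots-s_r}$ is a sum of irreducible characters $\alpha_1\otimes\dots\otimes\alpha_r\otimes\beta$. Summing over these with multiplicity, we have
\[
\sum_{J\subseteq\{1,\dots,r\}}(-1)^{|J|}\chi(\mu_J)=\sum_{\alpha_1\otimes\dots\otimes\alpha_r\otimes\beta}\beta(\rho)\prod_{i=1}^r\big(\alpha_i(\sigma_i)-\alpha_i(T_i)\big)\equiv 0\pmod{p^r}
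\]
by Lemma~\ref{lem2.1}. If $\chi$ lies in none of the sets $\cN(T_i)$, then every term on the left with $J\neq\emptyset$ vanishes, and so $p^r\mid\chi(\mu)$.

By Lemma~\ref{lem2.3} and~(c), the entries not divisible by $p^r$ therefore have density $O(rn2^{-|U(\mu)|/r})$ in the column of $\mu$. Exactly as in~\eqref{eq3.1} and~\eqref{eq3.2}, their density in the whole table is
\[
\ll rn^2\,\E\,2^{-|U(\Lambda)|/r}\leq rn^2\exp\Big(-(1-2^{-1/r})\sum_{u\in I}\Prob(A_u)\Big).
\]
Since $1-2^{-1/r}\geq 1/(2r)$, the theorem follows from~\eqref{eq3.3}.
\end{proof}

\end{document}
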